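# An Exact Condition for First-Order Rewriting on Types in the Calculus of Constructions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Which computations may a proof checker perform on propositions? Each rule added to conversion saves proof steps, but a wrong rule can make every proposition provable. Known results give sufficient conditions on the rules. For first-order rules, we give a condition that is both necessary and sufficient.

### 1.1 Motivations

Modulo associativity and commutativity (AC) of $\oplus$ and $\wedge$, Hsiang's rules decide propositional tautologies [Hsi85]:

$$P\oplus\mathsf F\to P,\qquad P\oplus P\to\mathsf F,\qquad P\wedge\mathsf T\to P,\qquad P\wedge\mathsf F\to\mathsf F,$$
$$P\wedge P\to P,\qquad P\wedge(Q\oplus R)\to(P\wedge Q)\oplus(P\wedge R).$$

Blanqui proposed to run such procedures inside the conversion rule of the Calculus of Constructions (CC) [Bla01]. His theorem misses this example for three reasons, which he ranked as the most important remaining problems:

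- the rules work modulo equations;
- they are not left-linear, so confluence with $\beta$ is not available in advance;
- they overlap, and they can return a predicate argument.

Termination and confluence of the rules are not enough. The single rule $\mathit{El}(\mathit{code}(X))\to X$ makes the sort of propositions a retract of a small type, which yields Girard's paradox [Coq86, Hur95].

### 1.2 Previous works

First-order rewriting on objects preserves termination and confluence in polymorphic calculi [Oka89, BG91, BG94, Dou92]. It preserves termination in CC [BFG97], and decision procedures on objects have been added to Coq [Stru10].

For rules on types, [Bla01, Bla05] assume confluence on untyped terms. They also require predicate symbols to be either *primitive*, which forbids returning an argument, or *small* and *simple*, which forbids critical pairs. The paper [Bla03] adds equations such as AC and keeps restrictions on predicate symbols.

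Other criteria concern systems without impredicative quantification: deduction modulo [DW03] and the $\lambda\Pi$-calculus modulo [Dow17, BGH19]. To our knowledge, no necessary and sufficient condition was known for CC.

### 1.3 Contributions

We call a rewrite system *opaque* if it cannot equate two type variables, even when objects are made unable to tell them apart. We prove the following for any set of first-order rules on types and objects, with no assumption of termination, confluence or linearity.

- If the system is opaque, the calculus is consistent and $\beta$ is strongly normalizing. Termination, also modulo AC, and confluence then pass from first-order terms to typable terms.
- Otherwise the calculus is inconsistent and contains a term without normal form.

This settles the three problems above for first-order systems. It does not cover polymorphic symbols, or right-hand sides containing products or abstractions, which [Bla01] does treat.

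Several tools are borrowed: Tait's saturated sets, partial interpretations [Str91], conversion through typable terms [GW94], projection onto $\beta$-normal forms [BG94, Dou92], and Hurkens' paradox over a retract [Hur95, Geu01]. The new ingredients are the condition itself, the extraction of a retract from any failure of it, and the interpretation of types in an algebra generated by saturated sets.

### 1.4 Outline

Section 2 defines the calculus. Section 3 states the results and Section 4 gives examples. Sections 5 and 6 prove that opacity is necessary and sufficient. Section 7 treats termination and confluence.

## 2 Preliminaries

Fix a countable set of *base types*. A *species* is a base type or $\star$. Fix countably many symbols $f:\sigma_1\times\dots\times\sigma_n\to\sigma$, where the $\sigma_i$ and $\sigma$ are species. We call $\sigma$ the species of $f$. If $\sigma$ is a base type, $f$ is an *object symbol*. Otherwise it is a *predicate symbol*. Each base type is a nullary predicate symbol.

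*First-order terms* are the many-sorted terms over these symbols. A *rule* $l\to r$ is a pair of first-order terms of the same species, where $l$ is not a variable and $\mathrm{FV}(r)\subseteq\mathrm{FV}(l)$. An equation such as commutativity is entered as a rule.

Throughout, $\mathcal R$ is a set of rules and $=_{\mathcal R}$ is the congruence it generates on first-order terms. We make two standing assumptions:

- every base type contains a closed first-order term;
- distinct base types are not related by $=_{\mathcal R}$.

The *terms* are

$$t::=\star\mid\Box\mid x\mid\Pi x{:}t.\,t\mid\lambda x{:}t.\,t\mid t\,t\mid f(t,\dots,t).$$

A term $f(\vec t\,)$ is *symbol-headed*. We write $\to$ for $\to_\beta\cup\to_{\mathcal R}$ and $\downarrow$ for joinability by $\to$. We put $\bot=\Pi X{:}\star.\,X$.

The calculus $\mathrm{CC}_{\mathcal R}$ is that of [Bla01]. It has the usual typing rules of CC [Bar92]. A declaration $x:A$ requires $A:\star$ if $x$ is an *object variable*, and $A:\Box$ if $x$ is a *predicate variable*. The rules for symbols and conversion are the following, where $s\in\{\star,\Box\}$:

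$$\frac{\Gamma\text{ valid}\qquad\Gamma\vdash t_i:\sigma_i\ \ (1\le i\le n)}{\Gamma\vdash f(\vec t\,):\sigma}\qquad\qquad\frac{\Gamma\vdash t:T\qquad\Gamma\vdash T':s\qquad T\downarrow T'}{\Gamma\vdash t:T'}$$

## 3 The condition of strong normalization

**Definition 1 (Opacity).** An occurrence in a first-order term is *hidden* if it lies strictly below an object symbol, and *exposed* otherwise.

Fix distinct variables $X,Y$ of species $\star$. A *swap* replaces a hidden occurrence of $X$ by $Y$, or of $Y$ by $X$.

The system $\mathcal R$ is *transparent* if $X$ and $Y$ are linked by a chain of first-order terms in which each step is a swap or a rewrite step in either direction. Otherwise it is *opaque*.

**Theorem 2 (Dichotomy).** The following are equivalent.

1. $\mathcal R$ is opaque.
2. Every typable term of $\mathrm{CC}_{\mathcal R}$ is strongly $\beta$-normalizing.
3. Every typable term has a $\beta$-normal form.
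4. No closed term has type $\bot$.

**Theorem 3 (Modularity).** Let $\mathcal R$ be opaque.

(a) Let $\mathcal R=\mathcal R_1\cup\mathcal E$, where no variable occurs more often on the right of a rule of $\mathcal E$ than on its left. Suppose that no reduction of first-order terms has infinitely many $\mathcal R_1$-steps. Then no reduction of a typable term has infinitely many $\beta$- or $\mathcal R_1$-steps.

(b) If $\mathcal R$ is confluent on first-order terms, then $\to$ is confluent on typable terms and preserves typing.

(c) Suppose that the hypotheses of (a) and (b) hold, that $\mathcal R$ is finite, and that $\mathcal E$ consists of AC axioms oriented both ways. Then type checking is decidable.

In particular, **$\to$ is strongly normalizing on typable terms if and only if $\mathcal R$ is terminating and opaque.**

## 4 Examples

**Proposition 4 (Criteria).** Each of the following implies opacity.

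(a) $\mathcal R$ has a model with two distinct elements of species $\star$ on which every object-valued term function, with arbitrary parameters, agrees.

(b) No object symbol has an argument of species $\star$, and $X\neq_{\mathcal R}Y$.

(c) $\mathcal R$ is confluent and left-linear, and in each rule $l\to r$ of species $\star$, every variable of species $\star$ exposed in $r$ is exposed in $l$.

**Proof.** For (a), interpret $X$ and $Y$ by the two elements. Rewrite steps and swaps preserve values. For (b), no swap is possible.

For (c), write $t\simeq t'$ if $t$ and $t'$ differ by swaps. If $t\simeq t'$ and $t\to u$, then by left-linearity the same rule applies at the same position of $t'$, giving some $u'$. The hypothesis on variables keeps the differing occurrences hidden, so $u\simeq u'$. Hence the property $t\to^*X$ is invariant under swaps. By confluence it is also invariant under rewrite steps in both directions. It holds for $X$ and fails for $Y$. ∎

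**Decision procedures.** By (b), any theory of connectives and predicates over ordinary data is opaque as soon as it has a model with two truth values. Hsiang's system is one, and it is terminating and confluent modulo AC. Adding it to CC therefore gives a consistent calculus with subject reduction, termination modulo AC and decidable type checking. Consistency and $\beta$-normalization persist when we add any rules true of the natural numbers, such as $(x=x)\to\mathsf T$ or $(x+y=0)\to(x=0)\wedge(y=0)$.

**Tests on types.** Let $\mathit{eq}:\star\times\star\to\mathit{bool}$ and $\mathit{if}:\mathit{bool}\times\star\times\star\to\star$. The system

$$\mathit{eq}(X,X)\to\mathit{true},\qquad\mathit{if}(\mathit{true},X,Y)\to X$$

is opaque, by (a) with $\mathit{eq}$ constant. Now add $\mathit{if}(\mathit{eq}(X,Y),X,Y)\to Y$. The system remains terminating and confluent, and its right-hand sides only return direct arguments or a constant. Yet it is transparent:

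$$X\ {}^*\!\!\leftarrow\ \mathit{if}(\mathit{eq}(X,X),X,Y)\ \simeq\ \mathit{if}(\mathit{eq}(X,Y),X,Y)\ \to\ Y.$$

So it makes CC inconsistent.

**No exact condition is decidable.** Take the defining rules of a primitive recursive predicate $p$, and add

$$\mathit{El}(\mathit{code}(X),n)\to\mathit{if}(p(n),X),\qquad\mathit{if}(\mathit{true},X)\to X.$$

This system is finite, orthogonal and terminating. If $p$ holds somewhere, it is transparent. Otherwise it is opaque by (a): use the standard numbers, and make $\mathit{code}$, $\mathit{El}$ and $\mathit{if}(\mathit{false},\cdot)$ constant.

## 5 Necessity of the condition

In this section $\mathcal R$ is transparent.

**Lemma 5 (Retraction).** There are closed terms $S:\star$, $\mathit{code}:\star\to S$, $\mathit{El}:S\to\star$, and

$$\mathsf{in}:\Pi X{:}\star.\,X\to\mathit{El}(\mathit{code}\,X),\qquad\mathsf{out}:\Pi X{:}\star.\,\mathit{El}(\mathit{code}\,X)\to X,$$

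such that $\mathsf{out}\,A\,(\mathsf{in}\,B\,u)\to_\beta^*u$ for all terms $A,B,u$.

**Proof.** Take a chain $X=t_0,\dots,t_n=Y$. After substituting closed terms for the other variables, we may assume that only $X$ and $Y$ occur in it.

The $j$-th swap, for $1\le j\le m$, relates terms $C_j[o_j[X]]$ and $C_j[o_j[Y]]$, where $o_j[\cdot]$ is a context whose species is a base type $b_j$. Both $C_j$ and $o_j$ may contain $X$ and $Y$.

Let $S_j=\Pi X{:}\star.\,\Pi Y{:}\star.\,b_j$. By impredicativity, $S_j:\star$. Let $S$ be the usual impredicative product of $S_1,\dots,S_m$, with projections $\pi_j$. Put

$$\mathit{code}=\lambda Z{:}\star.\,\langle\lambda X.\lambda Y.\,o_j[Z]\rangle_{j\le m},$$

so that $\pi_j(\mathit{code}\,Z)\,X\,Y\to_\beta^*o_j[Z]$.

Write $a\doteq b$ for Leibniz equality $\Pi P{:}S\to\star.\,Pa\to Pb$, with reflexivity proof $\mathit{refl}=\lambda P.\lambda h.\,h$. Put

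$$\mathit{El}=\lambda a.\,\Pi Y{:}\star.\,(a\doteq\mathit{code}\,Y)\to Y,\qquad\mathsf{out}=\lambda X.\lambda w.\,w\,X\,\mathit{refl}.$$

In the context $X:\star,\ h_0:X,\ Y:\star,\ e:\mathit{code}\,X\doteq\mathit{code}\,Y$, we build terms $h_i:t_i$ as follows.

- For a rewrite step, take $h_{i+1}=h_i$, by conversion.
- For a swap from $X$ to $Y$, take $h_{i+1}=e\,(\lambda a.\,C_j[\pi_j\,a\,X\,Y])\,h_i$.
- For a swap from $Y$ to $X$, take $h_{i+1}=e\,(\lambda a.\,C_j[\pi_j\,a\,X\,Y]\to C_j[o_j[X]])\,(\lambda h.\,h)\,h_i$.

Let $\mathsf{in}=\lambda X.\lambda h_0.\lambda Y.\lambda e.\,h_n$. Once $e$ is replaced by $\mathit{refl}$, each $h_{i+1}$ reduces to $h_i$. This gives the stated reduction. ∎

**Lemma 6 (Looping).** There is a term $L$ with $k:\bot\to\bot\vdash L:\bot$ that has no $\beta$-normal form.

**Proof.** We adapt Hurkens' term. Write $[A]$ for $\mathit{code}\,A$, $|a|$ for $\mathit{El}\,a$, and $\wp T$ for $T\to S$. We omit the type arguments of $\mathsf{in}$ and $\mathsf{out}$. Define

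$$U=\Pi Z{:}\star.\,(\wp\wp Z\to Z)\to\wp\wp Z,$$
$$\tau=\lambda t{:}\wp\wp U.\,\lambda Z.\lambda g.\lambda p.\ t\,(\lambda x{:}U.\,p\,(g\,(x\,Z\,g))),\qquad\sigma=\lambda x{:}U.\,x\,U\,\tau.$$

Write $\delta x$ for $\tau(\sigma x)$ and $p^\delta$ for $\lambda x.\,p(\delta x)$. Then $\sigma(\tau t)p=_\beta t\,p^\delta$, and so $\sigma(\delta x)p=_\beta\sigma\,x\,p^\delta$. Put

$$I(p)=\Pi x{:}U.\,|\sigma xp|\to|px|,\qquad Q(x)=\Pi p{:}\wp U.\,|\sigma xp|\to|p(\delta x)|,$$
$$\Omega=\tau(\lambda p.\,[I(p)]),\qquad D=\lambda x.\,[Q(x)\to\bot].$$

We have $\sigma\Omega p=_\beta[I(p^\delta)]$. These equalities give the following typings:

$$\begin{aligned}
\omega&=\lambda p.\lambda y.\ y\,\Omega\,(\mathsf{in}\,(\lambda x.\,y(\delta x)))&&:\ \Pi p.\,I(p)\to|p\,\Omega|,\\
W&=\lambda x.\lambda y.\ \mathsf{in}\,(\lambda q.\ k\,(\mathsf{out}\,(q\,D\,y)\,(\lambda p.\,q\,p^\delta)))&&:\ I(D),\\
V&=\lambda p.\lambda y.\ \omega\,p^\delta\,(\mathsf{out}\,y)&&:\ Q(\Omega),\\
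L&=\mathsf{out}\,(\omega\,D\,W)\,V&&:\ \bot.
\end{aligned}$$

Say that $w$ *imitates* $W$ if every $w\,a$ $\beta$-reduces to some $W\,a'$, and define imitation of $V$ likewise. If $w$ imitates $W$, so does $w'=\lambda x.\,w(\delta x)$. If $v$ imitates $V$, so does $v'=\lambda p.\,v\,p^\delta$. For such $w,v$ and any $p$, there are terms $a$ and $p'$ with

$$\begin{aligned}
\mathsf{out}\,(\omega\,p\,w)\,v&\to_\beta^*\mathsf{out}\,(W\,a\,(\mathsf{in}\,w'))\,v\\
&\to_\beta^*k\,(\mathsf{out}\,(v\,D\,(\mathsf{in}\,w'))\,v')\\
&\to_\beta^*k\,(\mathsf{out}\,(\omega\,p'\,w')\,v').
\end{aligned}$$

Hence, for every $n$, $L$ reduces to a term $k^n(M_n)$. By confluence of $\beta$, it has no normal form. ∎

Substituting the identity for $k$ gives a closed proof of $\bot$. So each of (3) and (4) in Theorem 2 implies (1). Clearly (2) implies (3).

## 6 Correctness of the condition

In this section and the next, $\mathcal R$ is opaque. Subject reduction is not known yet. We therefore interpret an auxiliary calculus whose conversions pass through typable terms only. The interpretation will give both normalization and subject reduction.

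### 6.1 Terms to be interpreted

Write $t\Rightarrow t'$ if $t'$ results from contracting zero or more pairwise disjoint $\beta$- or $\mathcal R$-redexes of $t$. Let $\Vdash$ be defined like $\vdash$, with conversion replaced by

$$\frac{\Gamma\Vdash t:T\qquad\Gamma\Vdash T:s\qquad\Gamma\Vdash T':s\qquad T\Rightarrow T'\ \text{ or }\ T'\Rightarrow T}{\Gamma\Vdash t:T'}.$$

Write $T\approx_\Gamma T'$ if a chain of such steps links $T$ to $T'$.

The relation $\Rightarrow$ is stable under substitution. So the usual proofs of weakening, substitution, correctness of types, inversion up to $\approx_\Gamma$, and conversion of contexts apply to $\Vdash$ [Bla01, Ch. 3]. None of them uses subject reduction. Until Section 6.5, typing refers to $\Vdash$.

We assign a *degree* to each term:

- object variables, and terms headed by an object symbol, have degree 0;
- predicate variables, and terms headed by a predicate symbol, have degree 1;
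- $\star$ has degree 2 and $\Box$ has degree 3;
- $\lambda x{:}A.\,t$, $\Pi x{:}A.\,t$ and $t\,u$ have the degree of $t$.

**Lemma 7 (Classification).** If $\Gamma\Vdash t:T$, then $\deg T=\deg t+1$, and every declaration or binder $x:A$ in the judgment has $\deg A=\deg x+1$. The typable terms of degree 2, called *kinds*, have the form $\Pi\vec x{:}\vec A.\,\star$.

**Proof.** The first assertion is proved by induction on the derivation. For an application, the assertion about binders shows that the substitution preserves degrees. For a conversion, both types have the same sort.

It follows that no term of degree 3 is typable, so the only type of degree 3 is $\Box$. A typable abstraction or application of degree 2 would require a product of degree 3 as a type. Hence there is none. ∎

### 6.2 Saturated sets

A term is *stable* if it contains neither of the following:

- an application $f(\vec t\,)\,u$;
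- a subterm $f(\dots,g(\vec u),\dots)$ where $g$ does not have the species that $f$ expects at that place.

Let $\mathcal N$ be the set of strongly $\beta$-normalizing terms all of whose $\beta$-reducts, including the term itself, are stable. Write $\mathrm{nf}(t)$ for the $\beta$-normal form. Let $\mathcal N_\sigma$ be the set of $t\in\mathcal N$ such that $\mathrm{nf}(t)$ is not headed by a symbol of species other than $\sigma$.

The set $\mathcal N$ is closed under subterms and $\beta$-reduction, and $t[u/x]\in\mathcal N$ implies $t\in\mathcal N$. Moreover, $f(\vec t\,)\in\mathcal N$ if and only if $t_i\in\mathcal N_{\sigma_i}$ for each $i$.

A set $S\subseteq\mathcal N$ is *saturated* if:

- $y\,\vec t\in S$ for every variable $y$ and all $\vec t\in\mathcal N$;
- $(\lambda x{:}A.\,b)\,u\,\vec t\in S$ whenever $b[u/x]\,\vec t\in S$ and $A,u\in\mathcal N$.

The sets $\mathcal N$ and $\mathcal N_\sigma$ are saturated. Strong normalization of the expanded term is standard. Each of its reducts is either a reduct of $b[u/x]\,\vec t$, or is obtained by reducing $A,b,u,\vec t$ separately. In both cases it is stable.

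Fix a variable $x_\sigma$ of each species. For a normal term $n$, put $\mathrm{cap}_\sigma(n)=f(\mathrm{cap}_{\sigma_1}(n_1),\dots)$ if $n=f(\vec n)$ with $f$ of species $\sigma$. Otherwise put $\mathrm{cap}_\sigma(n)=x_\sigma$. Extend this by $\mathrm{cap}_\sigma(t)=\mathrm{cap}_\sigma(\mathrm{nf}(t))$.

**Lemma 8 (Projection).** Let $t\in\mathcal N$, and let $t'$ be obtained by contracting disjoint $\mathcal R$-redexes of $t$. Then $t'$ has a $\beta$-normal form and $\mathrm{nf}(t)\to_{\mathcal R}^*\mathrm{nf}(t')$. If $t\in\mathcal N_\sigma$, then also $\mathrm{cap}_\sigma(t)\to_{\mathcal R}^*\mathrm{cap}_\sigma(t')$. These reductions use only the rules used from $t$ to $t'$.

**Proof.** Let $\rhd$ be the least reflexive relation that is closed under the term constructors and contains $l\gamma\rhd r\gamma'$ whenever $l\to r$ is one of these rules and $\gamma y\rhd\gamma'y$ for all $y\in\mathrm{FV}(r)$. It is contained in $\to_{\mathcal R}^*$. If $b\rhd b'$ and $u\rhd u'$, then $b[u/x]\rhd b'[u'/x]$.

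We show that $t\in\mathcal N$ and $t\rhd t'$ imply $\mathrm{nf}(t)\rhd\mathrm{nf}(t')$. The induction is on the length of the longest $\beta$-reduction of $t$, and then on its size.

If $t$ is not an application, normal forms are computed componentwise, also in $l\gamma$ and $r\gamma'$. The induction hypothesis applies to the components.

Otherwise $t=a\,\vec b$, where $a$ is not an application. By stability, $a$ is not symbol-headed. So $t'=a'\,\vec b'$ with $a\rhd a'$ and $b_i\rhd b_i'$, and $a'$ has the same outermost constructor as $a$. If $a$ is an abstraction, contract both head redexes and use the induction hypothesis. If not, normal forms are again computed componentwise.

For caps, use induction on the derivation of $n\rhd n'$, where $n$ is normal and belongs to $\mathcal N_\sigma$. If $n$ is not symbol-headed, neither is $n'$. If $n=f(\vec n)$ and $n'=f(\vec n')$ by closure, stability lets us apply the hypothesis to the arguments. If $n=l\gamma$ and $n'=r\gamma'$, then $l$ has species $\sigma$, and

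$$\mathrm{cap}(l\gamma)=l(\mathrm{cap}\,\gamma)\to r(\mathrm{cap}\,\gamma)\to^*r(\mathrm{cap}\,\gamma')=\mathrm{cap}(r\gamma').\qquad∎$$

### 6.3 The algebra of types

Fix a valid context $\Gamma_0$. Extend it to an infinite context $\Delta$ such that every $A$ with $\Delta\Vdash A:s$ is the declared type of some variable. Judgments in $\Delta$ mean judgments in a finite prefix. Such a $\Delta$ is built by enumeration, keeping infinitely many variables aside for binders.

Consider the products $P$ with $\Delta\Vdash P:\star$. Let $\langle P\rangle$ be the class of $P$ for the equivalence that $\Rightarrow$ generates *among these products*. A *generator* is a pair $(\langle P\rangle,S)$ with $S$ saturated. The first component will give injectivity of products, and the second will give normalization.

Take the first-order terms over the variables $x_\sigma$ and the generators, the latter being variables of species $\star$. Let $\mathbb A$ be their quotient by the congruence generated by $=_{\mathcal R}$ and by replacing a hidden generator with $x_\star$. The algebra $\mathbb A$ satisfies $\mathcal R$.

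Replacing all generators with $x_\star$ induces an endomorphism $\nu$ of $\mathbb A$. It fixes every element whose species is a base type.

For $t\in\mathcal N_\sigma$, let $\mathrm{val}(t)\in\mathbb A_\sigma$ be the class of $\mathrm{cap}_\sigma(t)$. Then $\mathrm{val}$ commutes with the symbols and is fixed by $\nu$. Moreover,

$$t\Rightarrow t'\ \text{ and }\ t,t'\in\mathcal N_\sigma\quad\text{imply}\quad\mathrm{val}(t)=\mathrm{val}(t').\tag{1}$$

To see this, contract the $\beta$-redexes first and then apply Lemma 8.

**Lemma 9 (Separation).** The generators and the base types are pairwise distinct in $\mathbb A_\star$.

**Proof.** Suppose that a generator $g$ equals another generator or a base type $o$. In a chain proving this, replace $g$ by $Y$ and all other variables of species $\star$ by $X$. We obtain a chain of rewrite steps and swaps from $Y$ to $X$, or from $Y$ to $o$. In the second case, substituting $X$ for $Y$ also gives $X=_{\mathcal R}o$. Either way $\mathcal R$ is transparent, a contradiction.

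If two base types are equal in $\mathbb A$, replacing all generators by $x_\star$ shows that they are related by $=_{\mathcal R}$. This was excluded. ∎

We may therefore define a saturated set $\mathrm{cand}(a)$ for each $a\in\mathbb A_\star$. It is $S$ if $a$ is a generator $(\langle P\rangle,S)$, it is $\mathcal N_o$ if $a$ is a base type $o$, and it is $\mathcal N$ otherwise.

### 6.4 Interpretation schema

An *environment* $\rho=(\theta,\xi)$ assigns to each of finitely many variables $x$ a term $\theta x$ of the same degree and a value $\xi x$. Object variables have a dummy value $\bullet$.

A *family* is a function $\Phi$ on a set of pairs $(u,d)$, where the terms $u$ all have one degree. We require $\Phi(u,d)=\Phi(u',d)$ whenever $u\Rightarrow u'$ and both pairs are in the domain. The dummy value, the elements of $\mathbb A$ and the functions are kept disjoint.

**Definition 10 (Interpretation).** By recursion on $t$ we partially define:

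- a value $[\![t]\!]\rho$, when $\deg t\le1$;
- a saturated set $\mathrm{Sat}(t,\rho)$ and a set of pairs $\mathrm{Elt}(t,\rho)$, when $\deg t\in\{1,2\}$.

Each is undefined unless $t\theta$ belongs to $\mathcal N$, $t\theta$ is typable in $\Delta$, and everything used in its clause is defined. For a product $P=\Pi x{:}A.\,B$, we use the saturated set

$$\mathrm{Fun}(P,\rho)=\{t\in\mathcal N\mid t\,u\in\mathrm{Sat}(B,\rho[x:=(u,d)])\text{ for all }(u,d)\in\mathrm{Elt}(A,\rho)\}.$$

*Values.* A term of degree 0 has value $\bullet$. In degree 1:

- $[\![Z]\!]\rho=\xi Z$.
- $[\![f(\vec t\,)]\!]\rho=f(\vec a)\in\mathbb A_\star$. Here $a_i=\mathrm{val}(t_i\theta)$ if $\sigma_i$ is a base type. If $\sigma_i=\star$, then $a_i=[\![t_i]\!]\rho$, and we require $a_i\in\mathbb A_\star$ and $\nu a_i=\mathrm{val}(t_i\theta)$.
- $[\![t\,u]\!]\rho=\Phi(u\theta,[\![u]\!]\rho)$, provided $\Phi=[\![t]\!]\rho$ is a family with this pair in its domain.
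- $[\![\lambda x{:}A.\,b]\!]\rho$ is the function $e\mapsto[\![b]\!]\rho[x:=e]$ on $\mathrm{Elt}(A,\rho)$.
- For a product $P$, $[\![P]\!]\rho$ is the generator $(\langle P\theta\rangle,\mathrm{Fun}(P,\rho))$.

*Sets.*

- Suppose $\Delta\Vdash A\theta:\star$ and $[\![A]\!]\rho\in\mathbb A_\star$. Then $\mathrm{Sat}(A,\rho)=\mathrm{cand}([\![A]\!]\rho)$. The set $\mathrm{Elt}(A,\rho)$ consists of the pairs $(u,\bullet)$ with $u\in\mathrm{Sat}(A,\rho)$ and $\Delta\Vdash u:A\theta$.
- $\mathrm{Sat}(\star,\rho)=\mathcal N_\star$. The set $\mathrm{Elt}(\star,\rho)$ consists of the pairs $(u,a)\in\mathcal N_\star\times\mathbb A_\star$ with $\Delta\Vdash u:\star$ and $\nu a=\mathrm{val}(u)$.
- For a kind $K=\Pi x{:}A.\,K'$, $\mathrm{Sat}(K,\rho)=\mathrm{Fun}(K,\rho)$. The set $\mathrm{Elt}(K,\rho)$ consists of the pairs $(t,\Phi)$ such that $t\in\mathrm{Sat}(K,\rho)$, $\Delta\Vdash t:K\theta$, $\Phi$ is a family on $\mathrm{Elt}(A,\rho)$, and $(t\,u,\Phi(e))\in\mathrm{Elt}(K',\rho[x:=e])$ for each $e=(u,d)$ in its domain.

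Thus $\mathrm{Sat}(P,\rho)=\mathrm{Fun}(P,\rho)$ for every product $P$.

**Lemma 11 (Substitution).** Suppose $\deg u=\deg x$ and $e=(u\theta,[\![u]\!]\rho)$ is defined. Then $t[u/x]$ at $\rho$ and $t$ at $\rho[x:=e]$ have the same interpretations, and one is defined exactly when the other is.

**Proof.** By induction on $t$. The two syntactic instances coincide, and an interpretation depends only on the free variables of the term. ∎

**Lemma 12 (Invariance).** Suppose that one of the following holds:

- (i) $t\Rightarrow t'$, $\deg t=\deg t'$ and $\rho=\rho'$;
- (ii) $t=t'$, $\xi=\xi'$ and $\theta x\Rightarrow\theta'x$ for all $x$.

Then the interpretations of $t$ at $\rho$ and of $t'$ at $\rho'$ agree whenever both are defined.

**Proof.** By induction on $t$. In both cases $t\theta\Rightarrow t'\theta'$. So if these instances are types or kinds, they have the same inhabitants in $\Delta$, by conversion. Terms of degree 0, variables and $\star$ are immediate.

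First suppose that the root is not contracted.

- For a symbol, use (1) for the arguments of base type and the induction hypothesis for the others.
- For an application, the two function parts denote the same family $\Phi$. Both arguments occur in its domain, so they have the same degree and hence the same value. Since $\Phi$ is a family, the results agree.
- For a binder, the two domains have degree $\deg x+1$, so they have the same set $\mathrm{Elt}$. The bodies agree at each of its elements. For a product of degree 1, we also have $\langle t\theta\rangle=\langle t'\theta'\rangle$.

Next suppose $t=(\lambda x{:}A.\,b)\,u$ and $t'=b[u/x]$. Since $[\![t]\!]\rho$ is defined, $(u\theta,[\![u]\!]\rho)\in\mathrm{Elt}(A,\rho)$. In particular $\deg u=\deg x$, and Lemma 11 applies.

Finally suppose $t=l\gamma$ and $t'=r\gamma$, for a rule of species $\star$. If $r$ is a variable, then it has an exposed occurrence in $l$. Otherwise, instantiating it by $X$ and by $Y$ in $l$ would show that $\mathcal R$ is transparent.

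Define an assignment $\alpha$ on $\mathrm{FV}(l)$ as follows. If $y$ has species $\star$ and is exposed in $l$ or in $r$, put $\alpha y=[\![\gamma y]\!]\rho$. Otherwise put $\alpha y=\mathrm{val}((\gamma y)\theta)$. The clause for symbols gives $\nu\alpha y=\mathrm{val}((\gamma y)\theta)$ for every $y$. So for each subterm $q$ of $l$ or $r$ whose species is a base type,

$$\mathrm{val}(q\gamma\theta)=q(\nu\alpha)=\nu(q(\alpha))=q(\alpha).$$

It follows that $[\![t]\!]\rho=l(\alpha)=r(\alpha)=[\![t']\!]\rho$. ∎

**Lemma 13 (Elements).** Let $\mathrm{Elt}(T,\rho)$ be defined.

(a) There is a value $0_{T,\rho}$ such that $(t,0_{T,\rho})\in\mathrm{Elt}(T,\rho)$ for every term $t=y\,\vec t\in\mathcal N$ of type $T\theta$. In particular, $\mathrm{Elt}(T,\rho)$ is not empty.

(b) Suppose $(b[u/x]\,\vec t,\,d)\in\mathrm{Elt}(T,\rho)$ and $A,u\in\mathcal N$. If $t=(\lambda x{:}A.\,b)\,u\,\vec t$ has type $T\theta$, then $(t,d)\in\mathrm{Elt}(T,\rho)$.

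**Proof.** If $\deg T=1$, take $0_{T,\rho}=\bullet$ and use saturation.

For kinds, use induction on $T$. For $T=\star$, take $0_{T,\rho}=x_\star$; for (b), note that $\mathrm{val}$ depends only on the normal form. For $T=\Pi x{:}A.\,K$, take $e\mapsto0_{K,\rho[x:=e]}$. This is a family, because it is built only from sets $\mathrm{Elt}$, which are invariant by Lemma 12(ii). Both claims then follow by applying $t$ to one more argument.

The set is not empty because $\Delta$ declares a variable of type $T\theta$. ∎

Write $\rho\models\Gamma$ if $(\theta x,\xi x)\in\mathrm{Elt}(A,\rho)$ for each declaration $x:A$ of $\Gamma$.

**Lemma 14 (Soundness).** Let $\Gamma\Vdash t:T$ and $\rho\models\Gamma$. If $T=\Box$, then $\mathrm{Elt}(t,\rho)$ is defined. Otherwise $(t\theta,[\![t]\!]\rho)\in\mathrm{Elt}(T,\rho)$, all parts being defined.

**Proof.** By induction on the derivation. The substitution $\theta$ is well typed, so all typing requirements in $\Delta$ follow from the substitution lemma for $\Vdash$. When $T$ is a sort, the conclusion implies that $\mathrm{Elt}(t,\rho)$ is defined. The axiom, variable and weakening rules are immediate.

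*Symbol.* We have $t_i\theta\in\mathrm{Sat}(\sigma_i,\rho)=\mathcal N_{\sigma_i}$, so $f(\vec t\,)\theta\in\mathcal N_\sigma$. This suffices for an object symbol. For a predicate symbol, the requirements on the $a_i$ hold by induction, and $\nu f(\vec a)=f(\nu\vec a)=\mathrm{val}(f(\vec t\,)\theta)$.

*Product $\Pi x{:}A.\,B$.* By induction, $\mathrm{Elt}(A,\rho)$ is defined, and so is $\mathrm{Elt}(B,\rho[x:=e])$ for each of its elements $e$. Some $e$ exists by Lemma 13(a), so $B\theta\in\mathcal N$. Hence the instance of the product belongs to $\mathcal N$ and its interpretation is defined. In degree 1 its value is a generator, whose image under $\nu$ is $x_\star$. This is also $\mathrm{val}$ of the instance.

*Abstraction $\lambda x{:}A.\,b:\Pi x{:}A.\,B$.* The premise typing the product makes $\mathrm{Elt}(A,\rho)$ defined. For each of its elements $e=(u,d)$, induction gives

$$((b\theta)[u/x],\ [\![b]\!]\rho[x:=e])\in\mathrm{Elt}(B,\rho[x:=e]).$$

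As before, the instance of the abstraction belongs to $\mathcal N$. By Lemma 13(b), the first component above may be replaced by $(\lambda x{:}A.\,b)\theta\ u$. In degree 1, the value of the abstraction is a family by Lemma 12(ii).

*Application $t\,u:B[u/x]$.* Use the pair $(u\theta,[\![u]\!]\rho)\in\mathrm{Elt}(A,\rho)$ in the interpretation of $\Pi x{:}A.\,B$, and then Lemma 11.

*Conversion.* Both types have the same degree, and both sets $\mathrm{Elt}$ are defined by induction. They are equal by Lemma 12(i). ∎

Induction along $\Gamma_0$, with Lemmas 14 and 13(a), gives an environment $\rho_0\models\Gamma_0$ whose substitution is the identity. Since $\Gamma_0$ was arbitrary, **every term typable for $\Vdash$ belongs to $\mathcal N$**. If it has a species $\sigma$ as its type, it belongs to $\mathcal N_\sigma$.

### 6.5 Subject reduction

Call a context *inhabited* if it begins with a declaration $z:\bot$. In such a context each $A:\star$ has the inhabitant $z\,A$, and each kind $\Pi\vec x{:}\vec A.\,\star$ has the inhabitant $\lambda\vec x{:}\vec A.\,\bot$.

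**Lemma 15 (Product compatibility).** Let $\Gamma$ be inhabited. If $\Pi x{:}A.\,B\approx_\Gamma\Pi x{:}A'.\,B'$, then $A\approx_\Gamma A'$ and $B\approx_{\Gamma,x:A}B'$.

**Proof.** It suffices to link the two products by a chain consisting only of products typable in $\Gamma$. Steps between products act componentwise, and conversion of contexts then gives the claim.

If the products are kinds, the given chain has this form by Lemma 7.

Otherwise take $\Gamma_0=\Gamma$. By Lemmas 14 and 12, all terms of the chain have the same value at $\rho_0$. The two products therefore denote the same element of $\mathbb A$. By Lemma 9, they have the same class $\langle\cdot\rangle$. So a chain of products links them in a finite extension of $\Gamma$. Substitute inhabitants for the additional variables. This leaves the endpoints unchanged and gives a chain in $\Gamma$. ∎

**Lemma 16 (Subject reduction).** If $\Gamma$ is inhabited, $\Gamma\Vdash t:T$ and $t\to t'$, then $\Gamma\Vdash t':T$.

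**Proof.** By induction on $t$, using inversion.

Let $t=(\lambda x{:}A.\,b)\,u$ be the redex. We have $b:B$ and $u:A'$, where $\Pi x{:}A.\,B\approx_\Gamma\Pi x{:}A'.\,B'$ and $B'[u/x]\approx_\Gamma T$. Lemma 15 gives $u:A$ and $b:B'$. Substitution concludes.

Let $t=l\gamma$ be the redex. Each variable $y$ of $l$ occurs as an argument of a symbol, so $\gamma y$ has the species of $y$ as its type. Hence $r\gamma$ has the species of $l$ as its type, and also the type $T$.

For a step inside $t$, only two conversions are needed besides conversion of contexts:

- from $B[u'/x]$ to $B[u/x]$, when an argument $u$ reduces to $u'$;
- from $\Pi x{:}A'.\,B$ to $\Pi x{:}A.\,B$, when a domain $A$ reduces to $A'$.

Each is a single $\Rightarrow$-step between terms of the same sort. ∎

**End of the proof of Theorem 2.** We show by induction on derivations that

$$\Gamma\vdash t:T\quad\text{implies}\quad z:\bot,\,\Gamma\Vdash t:T.\tag{2}$$

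Only conversion needs an argument. Let $T\to^*V\ {}^*\!\!\leftarrow T'$ with $T':s$. By Lemma 16, $V:s$. So $T\ne\Box$, and $T$ has a sort. By Lemmas 16 and 7 this sort is $s$, and it types all terms on both reductions. Hence $T$ and $T'$ are linked by conversions of $\Vdash$.

By (2), every typable term of $\mathrm{CC}_{\mathcal R}$ belongs to $\mathcal N$. This proves statement 2 of the theorem.

For statement 4, suppose $t:\bot$ is closed. Let $S_0$ be the saturated set of terms of $\mathcal N$ whose normal form is $y\,\vec t$ for a variable $y$. The pair formed by $\bot$ and the generator $(\langle\bot\rangle,S_0)$ belongs to $\mathrm{Elt}(\star,\rho_0)$. By (2) and Lemma 14, $t\,\bot\in S_0$. This is impossible, since $t\,\bot$ is closed. ∎

## 7 Termination and confluence

We prove Theorem 3. Let $\mathcal T$ be the set of terms typable for $\Vdash$ in some inhabited context. It contains the typable terms of $\mathrm{CC}_{\mathcal R}$. It is closed under subterms and under $\to$, and it is included in $\mathcal N$.

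**(a)** Call the $\beta$- and $\mathcal R_1$-steps *proper*. Call a term *terminating* if none of its reductions has infinitely many proper steps. Such a term has an ordinal rank. Proper steps decrease the rank, while $\mathcal E$-steps and passage to a subterm do not increase it.

We show that each $t\in\mathcal T$ is terminating, by induction on the length of its longest $\beta$-reduction and then on its size. By the induction hypothesis, its strict subterms are terminating.

If $t=(\lambda x{:}A.\,b)\,u\,\vec t$, a reduction with infinitely many proper steps must eventually contract the head redex. The result is a reduct of $b[u/x]\,\vec t$, which is terminating by induction.

If $t$ has neither this form nor the form $f(\vec t\,)$, then all steps take place within fixed strict subterms. Here we use that a symbol-headed term is never applied.

It remains to treat $t=f(\vec t\,)$, of species $\sigma$. All its reducts have type $\sigma$, so they belong to $\mathcal N_\sigma$. Call an $\mathcal R$-step a *top step* if only symbols lie above its redex.

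Along a reduction from $t$, consider the first-order term $\mathrm{cap}_\sigma$. A $\beta$-step leaves it unchanged. By Lemma 8, an $\mathcal R$-step rewrites it zero or more times with the same rule. A top step rewrites it exactly once. By hypothesis, there are therefore finitely many top $\mathcal R_1$-steps.

Call *components* the maximal subterms that are not symbol-headed. The components of every reduct of $t$ are terminating. Indeed, top steps only copy or erase components, and any other step replaces one component by the components of one of its reducts.

After the last top $\mathcal R_1$-step, consider the multiset of the ranks of the components.

- A top $\mathcal E$-step does not increase it, since it duplicates nothing.
- An $\mathcal E$-step inside a component does not increase it, since the result is still a single component.
- A proper step replaces one rank by finitely many smaller ones.

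So only finitely many proper steps remain.

**(b)** We use two published results. A confluent many-sorted rewrite system stays confluent when sorts are ignored [AT97]. It also stays confluent when new symbols are added, a special case of the modularity of confluence [Toy87]. Represent terms with de Bruijn indices, and regard application and the binders as new symbols. It follows that $\to_{\mathcal R}$ is confluent on all terms.

Let $t\in\mathcal T$ reduce to $u_1$ and $u_2$. Applying Lemma 8 to each $\mathcal R$-step gives $\mathrm{nf}(t)\to_{\mathcal R}^*\mathrm{nf}(u_i)$. So the two normal forms are joinable, and hence so are $u_1$ and $u_2$.

Consequently $\downarrow$ is transitive on typable terms. Joinable products have joinable components, so product compatibility holds for $\vdash$ in every context. The proof of Lemma 16 then gives subject reduction for $\vdash$.

**(c)** Each AC-class is finite. Given a typable term, search its class for a proper step, perform it, and repeat. This stops by (a). By (b), two typable terms are joinable exactly when their results lie in the same class. A typable term reduces to a product exactly when its result is one. These two tests, with subject reduction, are what the usual type-checking algorithm for CC requires. ∎

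## 8 Future directions of research

**Polymorphic symbols.** When the type of an argument depends on another argument, a swap can make the surrounding term ill typed. Lemma 5 then no longer applies, and we do not know an exact condition.

**Products in right-hand sides.** These allow recursive types, so an exact condition would have to combine opacity with positivity. One could first try to add the recursive definitions of [Bla01] to the algebra $\mathbb A$.

**Universes.** With several sorts of types, each could be hidden from the sorts below it. It remains to determine the corresponding notion of opacity.
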